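\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sumN}{\sum_{i=1}^n}

\title{Uniqueness and global optimality of the generalized extreme value maximum likelihood estimator: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Zhang and Shaby asserts that the local maximum likelihood estimator for the generalized extreme value distribution is eventually the unique maximizer of the likelihood over all shapes $\xi<n-1$. We give a short, self-contained proof when the true shape satisfies $\xi_0<e^{-\gamma}\approx0.5615$, where $\gamma$ is Euler's constant, and we show that the assertion is false when $\xi_0\ge e^{-\gamma}$. Lowering the bound $n-1$ by a term of order $n/\log n$ restores it, by the same proof, for every $\xi_0>-1$.
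\end{abstract}

\section{Introduction}\label{sec:intro}

The generalized extreme value (GEV) family consists of the possible limit laws of normalized sample maxima \citep{FT}, and it is usually fitted by maximum likelihood. Its support moves with the parameter and its likelihood is unbounded, so it is not obvious which point this method selects. This paper gives an elementary answer for independent GEV samples.

With scale $\tau>0$, location $\mu$ and shape $\xi$, the distribution function at $\theta=(\tau,\mu,\xi)$ is
\[
P_\theta(y)=\exp\left\{-\Big(1+\xi\,\frac{y-\mu}{\tau}\Big)^{-1/\xi}\right\},\qquad \tau+\xi(y-\mu)>0,
\]
interpreted as a limit at $\xi=0$. We write $p_\theta$ for the density and $l_\theta=\log p_\theta$, with $l_\theta=-\infty$ off the open support. Throughout, $Y,Y_1,Y_2,\ldots$ are independent with law $P_{\theta_0}$, and
\[
\theta_0=(\tau_0,\mu_0,\xi_0)\in\Theta=(0,\infty)\times\R\times(-1,\infty),\qquad L_n(\theta)=\sumN l_\theta(Y_i).
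\]
We fix a compact neighborhood $K\subset\Theta$ of $\theta_0$. The \emph{local maximum likelihood estimator} (MLE) $\hat\theta_n$ is any maximizer of $L_n$ on $K$.

\citet{Smith} initiated the likelihood theory of such nonregular models. \citet{Dombry} proved that the local MLE is strongly consistent for $\xi_0>-1$, and \citet{BS} proved its asymptotic normality for $\xi_0>-1/2$. For a Fr\'echet regression model, in which the support is fixed, \citet{RS} recently obtained uniqueness and consistency without a compactness restriction.

The global problem for the three-parameter family was taken up by \citet{ZS}. They observed that $L_n$ is unbounded when $\xi>n-1$. Their Theorem~1.1 asserts that, for every $\xi_0>-1/2$, almost surely for all large $n$, $\hat\theta_n$ is the unique maximizer of $L_n$ over $\{-1/2<\xi<n-1\}$. (We refer throughout to the arXiv version of August 2020.) Their argument uses the profile likelihood, Seitz inequalities, rates for the sample extremes and for $\hat\theta_n$, and two-sided approximations of the Hessian. We know of no other proof.

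That theorem cannot be proved as stated, because it is false for large $\xi_0$. We prove it in every case in which it is true, and we repair it in the others. We keep the two-step plan of Zhang and Shaby, but carry out both steps differently:
\begin{enumerate}[label=\textbf{(\Roman*)}]
\item In suitable coordinates the Hessian of $l_\theta(y)$ is bounded \emph{above}, uniformly in $y$. The strong law then makes $L_n$ strictly concave on a small neighborhood $\tilde K$ of $\theta_0$.
\item Outside $\tilde K$ we have $L_n(\theta)<L_n(\theta_0)$. For bounded shapes this follows from a tail bound and Wald's argument. For large shapes it follows from one exact identity.
\end{enumerate}
To state the result, let $\gamma$ be Euler's constant and, for $\kappa\ge0$, put
\[
b_n=n-1-\frac{\kappa n}{\log n},\qquad \Theta_n^\kappa=\{\theta\in\Theta:\xi<b_n\}.
\]

\begin{theorem}[Global optimality and uniqueness]\label{thm:main}
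Let $\theta_0\in\Theta$ and $\kappa\geq0$.
\begin{enumerate}[label=\textbf{(\Alph*)}]
\item If $\xi_0<e^{\kappa-\gamma}$, then almost surely, for all large $n$, $\hat\theta_n$ is the unique maximizer of $L_n$ over $\Theta_n^\kappa$.
\item If $\xi_0\ge e^{-\gamma}$, then almost surely, for all large $n$, there is a $\theta$ with $n-2<\xi<n-1$ and $L_n(\theta)>L_n(\hat\theta_n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of Zhang and Shaby, $K\subset\{-1/2<\xi<n-1\}\subset\Theta_n^0$ for large $n$. Taking $\kappa=0$, we see that their assertion holds if and only if $\xi_0<e^{-\gamma}$. The Gumbel case $\xi_0=0$ is included and needs no separate argument.
\end{remark}

\begin{remark}
Since $\kappa$ is arbitrary, part (A) gives uniqueness and global optimality for \emph{every} $\xi_0>-1$ over sets that do not depend on $\theta_0$, such as $\{-1<\xi<0.99n\}$ or $\{-1<\xi<n-n/\sqrt{\log n}\}$.
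\end{remark}

Section~\ref{sec:prelim} introduces the coordinates and two simple lemmas. Section~\ref{sec:large} treats large shapes and explains the constant $e^{-\gamma}$. Section~\ref{sec:proof} carries out steps (I) and (II). Three routine proofs, and the proof of part (B), are in the appendices. We use no earlier result on the GEV likelihood.

\section{Preliminaries}\label{sec:prelim}

\subsection{The likelihood and its support}

An increasing affine change of the data preserves $\xi$ and adds a constant to $L_n$, so we assume $(\tau_0,\mu_0)=(1,0)$. The function $g_\theta=-\log(-\log P_\theta)$ maps the support increasingly onto $\R$. With $z=g_\theta(y)$,
\begin{equation}\label{eq:z}
\frac{y-\mu}{\tau}=\int_0^z e^{\xi s}\,ds,\qquad l_\theta(y)=-\log\tau-(1+\xi)z-e^{-z}.
\end{equation}
For $\xi>-1$ the last expression tends to $-\infty$ as $|z|\to\infty$, so $\theta\mapsto l_\theta(y)$ is continuous from $\Theta$ to $[-\infty,\infty)$. We also use \eqref{eq:z} at $\xi=-1$, where continuity holds unless $y$ is the endpoint of the support.

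The variable $Z=g_{\theta_0}(Y)$ has the Gumbel density $f(z)=\exp(-z-e^{-z})$. In particular $EZ=\gamma$ and $e^{-Z}$ is standard exponential. Hence, almost surely,
\begin{equation}\label{eq:lambda}
\frac1nL_n(\theta_0)\to\lambda_0:=E\,l_{\theta_0}(Y)=-1-(1+\xi_0)\gamma .
\end{equation}

Near $\theta_0$ we use the coordinates
\[
\eta=(a,\xi,m),\qquad a=\tau-\xi\mu>0,\qquad m=g_\theta(0).
\]
This is the familiar Poisson--generalized Pareto parametrization at the threshold $0$, with rate $e^{-m}$ and scale $a$; see \citet{Coles}. The inverse map is $\tau=ae^{-\xi m}$, $\mu=-\tau\int_0^me^{\xi s}ds$, and $\theta_0$ corresponds to $\eta_0=(1,\xi_0,0)$. In these coordinates,
\begin{equation}\label{eq:eta}
g(y)=m+\int_0^y\frac{dx}{a+\xi x},\qquad l(y)=-\log(a+\xi y)-g(y)-e^{-g(y)} .
\end{equation}
Both are smooth in $\eta$ where $a+\xi y>0$, including at $\xi=0$. The set
\[
\Omega_n=\{\eta: a+\xi Y_i>0,\ i=1,\ldots,n\},
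\]
on which $L_n$ is finite, is \emph{convex}.

\subsection{A tail bound and a one-sided strong law}

\begin{lemma}[Tail bound]\label{lem:tail}
Let $C\ge1$ and $\epsilon=1/(2C)$. There is a constant $M$ such that, whenever $-1\le\xi\le C$,
\[
p_\theta(y)\le\frac M\tau\Big(1+\frac{|y-\mu|}{\tau}\Big)^{-1-\epsilon}\qquad\text{for all }y.
\]
\end{lemma}

The next lemma is the covering argument of \citet{Wald}; compare \citet[Theorem~5.14]{vdV}. We apply it once to the Hessian and once to the log-density.

\begin{lemma}[One-sided strong law]\label{lem:wald}
Let $U$ be a metric space, $U_0\subset U$ a compact set and $c\in\R$. Let $h:U\times\R\to[-\infty,\infty)$ be bounded above and lower semicontinuous in its second argument. Suppose that, for each $u\in U_0$, $Eh(u,Y)<c$ and $h(\cdot,Y)$ is almost surely continuous at $u$. Then $U_0$ has an open neighborhood $V$ such that, almost surely,
\[
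\limsup_{n\to\infty}\ \sup_{u\in V}\frac1n\sumN h(u,Y_i)<c .
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:prelim}. In our applications $h(u,\cdot)$ is continuous on an open interval and equals $-\infty$ elsewhere, so it is lower semicontinuous.

\section{The likelihood at large shapes}\label{sec:large}

The observations are almost surely distinct. Write $Y_{(1)}<\cdots<Y_{(n)}$ for the order statistics, and define
\[
D_n=\frac1{n-1}\sum_{i=2}^n\log(Y_{(i)}-Y_{(1)}),\qquad \psi_n(\xi)=(1+\xi)\log(1+\xi)-n\log\xi .
\]

\begin{proposition}\label{prop:large}
Let $n\geq3$. If $0<\xi\le n-1$, then
\begin{equation}\label{eq:upper}
L_n(\theta)\le-n(1+D_n)+\psi_n(\xi).
\end{equation}
Moreover,
\begin{equation}\label{eq:lower}
\sup\{L_n(\theta):n-2<\xi<n-1\}\ge-n(1+D_n).
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta=\mu-\tau/\xi$ be the lower endpoint of the support. We may assume $\beta<Y_{(1)}$, since otherwise $L_n=-\infty$. Put $x_i=Y_{(i)}-\beta$ and $t_i=(\xi x_i/\tau)^{-1/\xi}$, so that
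\[
l_\theta(Y_{(i)})=-\log\xi-\log x_i+\log t_i-t_i .
\]
The quantity $\log x_i+\xi\log t_i$ does not depend on $i$. Equating its value at $i=1$ with its average over $i\ge2$, we eliminate $\log x_1$ and obtain
\begin{equation}\label{eq:identity}
L_n(\theta)=-n\log\xi-\frac n{n-1}\sum_{i=2}^n\log x_i+\sumN(k_i\log t_i-t_i),
\end{equation}
where $k_1=1+\xi$ and $k_i=1-\xi/(n-1)\in[0,1]$ for $i\ge2$. We have $k\log t-t\le k\log k-k$ for $k\ge0$, and $\sum k_i=n$. The last sum in \eqref{eq:identity} is therefore at most $k_1\log k_1-n$. Since $x_i>Y_{(i)}-Y_{(1)}$, this proves \eqref{eq:upper}.

Now take $\xi=n-1$, so that $k_1=n$ and the other $k_i$ vanish. Let $\beta\uparrow Y_{(1)}$, choosing $\tau$ so that $t_1=n$. Then $t_i=n(x_1/x_i)^{1/\xi}\to0$ for $i\ge2$, and \eqref{eq:identity} tends to $-n(1+D_n)+n\log\{n/(n-1)\}$. For fixed $(\tau,\beta)$, $L_n$ is continuous in $\xi$, so \eqref{eq:lower} follows.
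\end{proof}

As $n$ grows, $Y_{(1)}$ tends to the lower endpoint $y_*$ of $P_{\theta_0}$. If $\xi_0>0$, then $Y-y_*=e^{\xi_0Z}/\xi_0$; otherwise $y_*=-\infty$. It is thus natural to compare $D_n$ with
\[
D=E\log(Y-y_*)=\begin{cases}\gamma\xi_0-\log\xi_0,&\xi_0>0,\\ \infty,&\xi_0\le0.\end{cases}
\]

\begin{lemma}\label{lem:D}
Almost surely, $\liminf_n D_n\ge D$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:D}.
\end{proof}

The threshold in Theorem~\ref{thm:main} comes from the equality
\begin{equation}\label{eq:gap}
-1-D=\lambda_0+\gamma+\log\xi_0\qquad(\xi_0>0).
\end{equation}
Shapes near $n-1$ change the log-likelihood by about $\gamma+\log\xi_0$ per observation, relative to $\theta_0$. This is a gain when $\xi_0>e^{-\gamma}$.

\begin{corollary}\label{cor:large}
If $\xi_0<e^{\kappa-\gamma}$, then almost surely
\[
\limsup_{n\to\infty}\frac1n\sup\{L_n(\theta):e^\kappa\le\xi<b_n\}<\lambda_0 .
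\]
\end{corollary}

\begin{proof}
The function $\psi_n$ is convex, so its maximum on $[e^\kappa,b_n]$ is attained at an endpoint. Both $\psi_n(e^\kappa)/n$ and
\[
\frac{\psi_n(b_n)}n=\frac{1+b_n}n\log\Big(1+\frac1{b_n}\Big)-\kappa\,\frac{\log b_n}{\log n}
\]
tend to $-\kappa$. By \eqref{eq:upper} and Lemma~\ref{lem:D}, the upper limit is at most $-1-D-\kappa$. This is $-\infty$ if $\xi_0\le0$, and is less than $\lambda_0$ by \eqref{eq:gap} if $\xi_0>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Step (I) and its proof}

Let $v=(v_1,v_2,v_3)$ be a unit vector, and let dots denote derivatives with respect to $\eta=(a,\xi,m)$ in the direction $v$, with $y$ fixed. We regard
\[
q=\frac{v_1+v_2y}{a+\xi y}
\]
as a function of $z=g(y)\in\R$. Since $dy/dz=a+\xi y$, it solves
\begin{equation}\label{eq:ode}
q'=v_2-\xi q,\qquad q(m)=v_1/a .
\end{equation}
Differentiating \eqref{eq:eta} under the integral sign gives $\dot g=v_3-\int_m^zq$ and $\ddot g=2\int_m^zq^2$. Therefore
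\begin{equation}\label{eq:derivs}
\dot l=-q(z)-(1-e^{-z})\dot g,\qquad \ddot l=R(z)-e^{-z}\dot g^2,
\end{equation}
where
\[
R(z)=q(z)^2-2(1-e^{-z})\int_m^zq(s)^2\,ds .
\]

\begin{proposition}\label{prop:hessian}
Let $B\subset\{a>0,\ \xi>-1\}$ be a closed ball centered at $\eta_0$.
\begin{enumerate}[label=(\roman*)]
\item $\ddot l$ is bounded above, uniformly in $\eta\in B$, $|v|=1$ and $y$ with $a+\xi y>0$.
\item At $\eta_0$, $E\,\ddot l(Y)\in[-\infty,0)$ for every $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) It suffices to bound $R$ above. Write $\sigma$ for the sign of $z$. Choose $c,z_0>0$ such that, throughout $B$, we have $|m|\le z_0$ and $\sigma(1+\xi-e^{-z})\ge c$ for $|z|\ge z_0$. For $|z|\le z_0$, $R$ is uniformly bounded, being continuous in $(z,\eta,v)$. For $|z|\ge z_0$ we have $\sigma\int_m^zq^2\ge0$. Hence $R\le q^2$ and, by \eqref{eq:ode},
\[
\sigma R'(z)=2\sigma v_2q-2\sigma(1+\xi-e^{-z})q^2-2e^{-z}\sigma\int_m^zq^2\ \le\ 2|q|-2cq^2 .
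\]
Wherever $R>c^{-2}$, it follows that $|q|>1/c$, so $R$ decreases as $|z|$ increases. Thus $R(z)\le\max\{c^{-2},R(\sigma z_0)\}$.

(ii) Here $m=0$. Since $(1-e^{-z})f(z)=-f'(z)$, Fubini's theorem on each half-line gives
\begin{equation}\label{eq:parts}
E\Big[(1-e^{-Z})\int_0^Z\phi(s)\,ds\Big]=E\phi(Z)\qquad\text{whenever }E|\phi(Z)|<\infty .
\end{equation}
If $Eq(Z)^2<\infty$, then taking $\phi=q^2$ yields
\[
E\,\ddot l(Y)=-Eq(Z)^2-E\big[e^{-Z}\dot g^2\big].
\]
This is negative, because $q\equiv0$ forces $v_1=v_2=0$ and hence $\dot g=\pm1$.

By \eqref{eq:ode}, $q$ is affine if $\xi_0=0$ and has the form $c_1+c_2e^{-\xi_0z}$ otherwise. So $Eq(Z)^2=\infty$ occurs only if $\xi_0\le-1/2$ and $c_2\ne0$, and the divergence is at $z=+\infty$. In that case $R(z)/q(z)^2\to1-1/|\xi_0|<0$ as $z\to\infty$, and $E\,\ddot l(Y)=-\infty$.
\end{proof}

\begin{proposition}[Step (I)]\label{prop:concave}
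There is a closed ball $\tilde K$ in the coordinates $\eta$, centered at $\eta_0$, such that almost surely, for all large $n$, $L_n$ is a strictly concave function of $\eta$ on the convex set $\tilde K\cap\Omega_n$.
\end{proposition}

\begin{proof}
Let $S$ be the unit sphere. Apply Lemma~\ref{lem:wald} with $U=B\times S$, $U_0=\{\eta_0\}\times S$ and $c=0$, taking $h=\ddot l$ if $a+\xi y>0$ and $h=-\infty$ otherwise. Proposition~\ref{prop:hessian} supplies the upper bound and the negative mean. Since $S$ is compact, $V$ contains $\tilde K\times S$ for a small closed ball $\tilde K$. For large $n$, the Hessian of $L_n$ is then negative definite throughout $\tilde K\cap\Omega_n$.
\end{proof}

\subsection{Step (II) and its proof}

Corollary~\ref{cor:large} has disposed of large shapes, so only bounded shapes remain.

\begin{proposition}[Step (II)]\label{prop:bounded}
For every neighborhood $\tilde K$ of $\theta_0$ and every $C<\infty$, almost surely
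\[
\limsup_{n\to\infty}\frac1n\sup\{L_n(\theta):\theta\in\Theta\setminus\tilde K,\ \xi\le C\}<\lambda_0 .
\]
\end{proposition}

\begin{proof}
We may assume $C\ge\max(1,\xi_0)$. Take $\epsilon$ and $M$ from Lemma~\ref{lem:tail}, and choose $\delta\in(0,1/2)$ with $(1+\epsilon)(1-5M\delta)\ge1+\epsilon/2$. On the interval $I_\mu=\{y:|y-\mu|<\delta(1+|\mu|)\}$ we have $p_{\theta_0}(y)\le M/(1+|y|)\le2M/(1+|\mu|)$. Thus $\Pr(Y\in I_\mu)\le4M\delta$ for every $\mu$. By the Glivenko--Cantelli theorem, almost surely for all large $n$, no $I_\mu$ contains more than $5M\delta n$ observations. With $\rho=\tau+\delta(1+|\mu|)$, Lemma~\ref{lem:tail} now gives, for $-1<\xi\le C$,
\[
\frac1nL_n(\theta)\le\log\frac M\tau-\Big(1+\frac\epsilon2\Big)\log\frac\rho\tau=\log M-\log\rho-\frac\epsilon2\log\frac\rho\tau .
\]
Since $\rho\ge\max(\delta,\tau)$, the right side can exceed $\lambda_0-1$ only if $\rho$ and $\rho/\tau$ are below fixed constants. This confines $(\tau,\mu)$ to a nonrandom compact set $H\subset(0,\infty)\times\R$.

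Now apply Lemma~\ref{lem:wald} with $U=U_0=(H\times[-1,C])\setminus\operatorname{int}\tilde K$, $h(\theta,y)=l_\theta(y)$ and $c=\lambda_0$. The function $h$ is bounded above by Lemma~\ref{lem:tail}. Jensen's inequality gives $E\,l_\theta(Y)<\lambda_0$ on $U_0$, because distinct parameters give distinct distributions.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}\label{sec:complete}

Take $\tilde K$ from Proposition~\ref{prop:concave}, shrunk if necessary so that it lies in $K$. The following statements hold almost surely for all large $n$.

By continuity, $L_n$ attains its maximum on $\tilde K$. This maximum is at least $L_n(\theta_0)>-\infty$, so every maximizer lies in $\tilde K\cap\Omega_n$. By step (I) there is exactly one. Proposition~\ref{prop:bounded} and \eqref{eq:lambda} give $L_n<L_n(\theta_0)$ on $K\setminus\tilde K$, so this maximizer is $\hat\theta_n$. So far we have used only $\xi_0>-1$.

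If $\xi_0<e^{\kappa-\gamma}$, then Proposition~\ref{prop:bounded} with $C=e^\kappa$ and Corollary~\ref{cor:large} give $L_n<L_n(\theta_0)$ on all of $\Theta_n^\kappa\setminus\tilde K$. Since $\tilde K\subset\Theta_n^\kappa$, part (A) follows.

Part (B) follows from \eqref{eq:lower} and \eqref{eq:gap}. The details, which include the critical case $\xi_0=e^{-\gamma}$, are in Appendix~\ref{app:B}. \qed

\section{Discussion}

The boundary of $\Omega_n$ approaches $\theta_0$ when $\xi_0\neq0$, and the Hessian is unbounded near that boundary. Concavity, however, requires only an upper bound, and Proposition~\ref{prop:hessian} provides one. This is why part (A) needs no convergence rates, no profile likelihood and no formula for the Fisher information. It is also why the range $-1<\xi_0\le-1/2$, where the information is infinite, costs only a few extra lines.

One step that fails in \citet{ZS} is the first inequality of their Appendix~E.1. It yields an upper bound for the derivative of the profile likelihood that stays bounded as $\xi\uparrow n-1$, whereas their Proposition~2.2 shows that this derivative tends to $+\infty$. Their practical message is unaffected. By Theorem~\ref{thm:main}(A), any point of $\Theta$ that beats the local MLE in a large sample has shape at least $n-O(n/\log n)$.

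We have considered only exact GEV samples. Block maxima from a distribution in a domain of attraction, as in \citet{Dombry}, are not covered here.

\appendix

\section{Proofs of the preliminary lemmas}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $y$ be in the support, and put $z=g_\theta(y)$ and $w=1+|y-\mu|/\tau$. We use \eqref{eq:z} to bound $\tau p_\theta(y)w^{1+\epsilon}$.

If $z\le0$, then $\xi\ge-1$ gives $w\le t:=e^{-z}$. Hence $\tau p_\theta(y)w^{1+\epsilon}\le t^{C+3}e^{-t}$, which is bounded.

If $z>0$, put $\alpha=(1+\xi)/(1+\epsilon)\ge0$. Then $\alpha-\xi=(1-\epsilon\xi)/(1+\epsilon)\ge1/3$, so
\[
w\le1+e^{\alpha z}\int_0^ze^{-s/3}ds\le4e^{\alpha z}.
\]
As $\tau p_\theta(y)\le e^{-(1+\xi)z}$, we get $\tau p_\theta(y)w^{1+\epsilon}\le8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wald}]
For $u\in U_0$, let $h_{u,r}(y)$ be the supremum of $h(\cdot,y)$ over the open ball of radius $r$ about $u$. This function is bounded above, and it is measurable because it is lower semicontinuous. Almost surely $h_{u,r}(Y)\downarrow h(u,Y)$ as $r\downarrow0$. By monotone convergence, $Eh_{u,r}(Y)<c$ for some $r=r(u)$. Finitely many of these balls cover $U_0$. Let $V$ be their union, and apply the strong law to the corresponding functions $h_{u,r}$.
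\end{proof}

\section{Proof of Lemma \ref{lem:D}}\label{app:D}

Let $M_0=\sup p_{\theta_0}<\infty$ and fix $\delta>0$. Put $d_i=Y_{(i)}-Y_{(1)}$ and $S_n=\sum_{i\ge2}\log\max(1,\delta/d_i)$. Then
\[
e^{S_n/2}\le\sum_{j=1}^n\prod_{i\ne j}\max\Big\{1,\Big(\frac{\delta}{|Y_i-Y_j|}\Big)^{1/2}\Big\}.
\]
Given $Y_j$, the factors are independent, and each has mean at most $1+4M_0\delta$. Hence $Ee^{S_n/2}\le ne^{4M_0\delta n}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $S_n\le10M_0\delta n$ for large $n$.

Fix $y_1>y_*$. Almost surely $Y_{(1)}<y_1$ for large $n$, and then
\[
(n-1)D_n=\sum_{i\ge2}\log\max(d_i,\delta)-S_n\ \ge\ \sum_{i\ge2}\log\max(Y_{(i)}-y_1,\delta)-S_n .
\]
The omitted term $i=1$ of the last sum equals $\log\delta$, so the strong law gives
\[
\liminf_n D_n\ge E\log\max(Y-y_1,\delta)-10M_0\delta .
\]
Let $y_1\downarrow y_*$ along a sequence. By monotone convergence, $\liminf_n D_n\ge D-10M_0\delta$. Finally, let $\delta\downarrow0$ along a sequence. \qed

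\section{Proof of Theorem \ref{thm:main}(B)}\label{app:B}

Let $\xi_0\ge e^{-\gamma}$. All statements hold almost surely for large $n$. We use the following consequence of the law of the iterated logarithm: a sum of $n$ independent, identically distributed, centered variables with finite variance is $O(n^{2/3})$.

\emph{The local maximum.} At $\eta_0$, the variables $l(Y)$ and $\dot l(Y)$ have finite variance, since $q(z)=O(1+e^{-\xi_0z})$ and both $Z$ and $e^{-Z}$ have all moments. Also $E\,\dot l(Y)=0$, by \eqref{eq:derivs}, $Ee^{-Z}=1$, and \eqref{eq:parts} with $\phi=q$. Section~\ref{sec:complete} shows that the coordinate vector $\hat\eta_n$ of $\hat\theta_n$ lies in $\tilde K\cap\Omega_n$. Concavity therefore gives
\begin{equation}\label{eq:local}
L_n(\hat\theta_n)\le L_n(\theta_0)+\nabla_\eta L_n(\eta_0)\cdot(\hat\eta_n-\eta_0)=n\lambda_0+O(n^{2/3}).
\end{equation}

\emph{Shapes near $n-1$.} Put $Z_i=g_{\theta_0}(Y_i)$ and $X_i=Y_i-y_*=e^{\xi_0Z_i}/\xi_0$. Since $\Pr(e^{-Z_i}>2\log i)=i^{-2}$, the Borel--Cantelli lemma gives $X_{(1)}\ge(2\log n)^{-\xi_0}/\xi_0$. Summing the inequality $\log(X_{(i)}-X_{(1)})\le\log X_{(i)}-X_{(1)}/X_{(i)}$ over $i\ge2$, we find
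\[
(n-1)D_n\le\sumN\log X_i-X_{(1)}\sumN\frac1{X_i}+1-\log X_{(1)} .
\]
The first sum is $nD+O(n^{2/3})$, and $n^{-1}\sum1/X_i$ has a positive limit. Hence $D_n\le D-c(\log n)^{-\xi_0}$ for some $c>0$. By \eqref{eq:lower}, \eqref{eq:gap} and $\gamma+\log\xi_0\ge0$,
\[
\sup\{L_n(\theta):n-2<\xi<n-1\}\ge n\lambda_0+\frac{cn}{(\log n)^{\xi_0}} .
\]
For large $n$ this exceeds the bound \eqref{eq:local}. \qed

\end{document}
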